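# The Riemann surface of a Hilbert function space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler, Lykova and Young split the singular space of a pseudomultiplier into an ambiguous part and a polar part. A polar vector, however, need not come from a pole. We show that every Hilbert function space, on an arbitrary set, determines a unique Riemann surface on which its pseudomultipliers are represented by meromorphic functions. We then split the polar space into three parts. Two can be removed by a finite-dimensional change of the space, and the dimension of the third is the number of poles on the surface. We also determine exactly which connected surfaces arise.

## 1. Introduction

Poles can be detected by operator theory. Consider the functions that multiply a finite-codimensional subspace of the Hardy space $H^2$ into $H^2$. By a theorem of Adamyan, Arov and Krein [1] they are, up to changes at finitely many points, the quotients of bounded analytic functions by polynomials with no zero on the circle. One may ask how much of this picture remains when the analytic structure is taken away.

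A *Hilbert function space* on a set $\Omega$ is a Hilbert space $H$ of complex functions on $\Omega$ in which evaluation at each point $\lambda$ is bounded. We write $k_\lambda$ for the representing vector. Agler and Young [2] introduced the *pseudomultipliers* of such a space and proposed thinking of them as something like meromorphic functions. They described the pseudomultipliers of order one of spaces of analytic functions, under mild hypotheses, and asked whether a singularity has a natural multiplicity for a general kernel. The closest earlier result to ours is the main theorem of Agler, Lykova and Young [3], which decomposes the singular space into ambiguous and polar parts.

In this paper we refine that decomposition and make the analogy with meromorphic functions into a theorem, with no hypothesis on $H$ or $\Omega$. The theorem also supplies a multiplicity for each pole.

Several ideas come from other subjects. Minimizing over commensurable spaces is modelled on Willis's scale of a group automorphism, and our formulae for the minimum have analogues in [9, 13]. Popov [10] lowered the defect of an almost invariant subspace by shrinking or enlarging it. The chains in Lemma 3.1 are the singular chains of Kronecker's theory; see [4]. Holomorphic families of eigenvectors and spectral curves are familiar from [6] and [5]. Royden [11] constructed a Riemann surface from the representations of an algebra of analytic functions, and the pole condition in Theorem 2.9 is that of Hayashi [8].

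## 2. Overview of the paper

### 2.1. Pseudomultipliers and polar vectors

A function $\varphi:\Omega\to\mathbb C$ is a *pseudomultiplier* of $H$ if
$$E_\varphi=\{f\in H:\varphi f\in H\}$$
has finite codimension. This codimension is the *order* $\operatorname{ord}_H\varphi$, and $S_\varphi=H\ominus E_\varphi$ is the *singular space*. The pseudomultipliers form an algebra $\Psi$. In [3], $\varphi$ may be defined only on a set of uniqueness $D$. Restriction to $D$ is unitary and changes none of these objects, so that case is covered by taking $\Omega=D$.

Let $T$ be the bounded operator equal to multiplication by $\varphi$ on $E_\varphi$ and to $0$ on $S_\varphi$. We use the notions of [3] in the following equivalent forms [3, Lemma 5.1, Propositions 5.3 and 8.8].

- $\varphi$ *sees* a vector $v$ with value $c$ if $v\perp(\varphi-c)E_\varphi$.
- A closed subspace $V$ is *visible* if $T^*V\subset V+S_\varphi$.
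- The *ambiguous space* is $A_\varphi=S_\varphi\cap\ker T^*$.
- The *polar space* $P_\varphi$ consists of $0$ and the limits of nonzero vectors, orthogonal to $A_\varphi$, that are seen with values tending to $\infty$.

The main theorem of [3], Theorem 7.2 there, is
$$S_\varphi=A_\varphi\oplus P_\varphi. \tag{2.1}$$
It does not distinguish the following three examples, in each of which $S_\varphi=P_\varphi$ has dimension one.

**Example 2.1.** *A pole.* Take $\varphi=1/z$ and $H=H^2$, on the punctured disc.

**Example 2.2.** *A polar vector removed by shrinking.* Take $\varphi=z$ and $H=\{f\in H^2:f''(0)=0\}$. Then $S_\varphi=\mathbb Cz$, $T^*z=1$ and $T^*1=0$, so $z$ is polar. Yet $\varphi$ is a multiplier of $z^3H^2$.

**Example 2.3.** *A polar vector removed by enlarging.* Take $\varphi=z$ and $H=H^2\ominus\mathbb Ce^z$. Finite-dimensional subspaces invariant under the backward shift consist of rational functions. Hence $\varphi$ is not a multiplier of any closed finite-codimensional subspace of $H$, and in particular $A_\varphi=0$. Yet $\varphi$ is a multiplier of $H^2$.

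### 2.2. The degree

Call a subspace *cofinite* if it is closed and has finite codimension. Two Hilbert function spaces on $\Omega$ are *commensurable* if their intersection has finite codimension in each. They then have the same pseudomultipliers.

**Definition 2.4.** The *degree* $\deg\varphi$ is the least value of $\operatorname{ord}_G\varphi$ over all $G$ commensurable with $H$. A space attaining it is *minimal* for $\varphi$.

### 2.3. The Riemann surface

Our Riemann surfaces may be empty or disconnected.

**Theorem 2.5.** *For every Hilbert function space $H$ there are a Riemann surface $\mathcal R$, a locally constant function $\mu:\mathcal R\to\{1,2,\dots\}$, and a unital algebra homomorphism $\varphi\mapsto\hat\varphi$ from $\Psi$ into the meromorphic functions on $\mathcal R$, with the following properties.*

*(i) The functions $\hat\varphi$ separate points, and each point is a simple pole of one of them.*

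*(ii) If $\nu_p(\varphi)$ is the order of vanishing of $\hat\varphi$ at $p$, then*
$$\deg\varphi=\sum_{p\in\mathcal R}\mu(p)\max\{0,-\nu_p(\varphi)\}.$$

*(iii) Each $\hat\varphi$ is bounded off a compact set.*

*(iv) Given $\varphi,\psi\in\Psi$, there are a constant $C$ and a finite-dimensional $Z\subset H$ such that, whenever $|\varphi(\lambda)|>C$ and $k_\lambda\notin Z$, some $p\in\mathcal R$ satisfies $\hat\varphi(p)=\varphi(\lambda)$ and $\hat\psi(p)=\psi(\lambda)$.*

*Properties (i) and (ii) determine $\mathcal R$, $\mu$ and the homomorphism up to biholomorphism.*

We call the sum in (ii) the *number of poles* of $\hat\varphi$.

**Corollary 2.6.** *For every pseudomultiplier, $\operatorname{ord}_H(\varphi^n)=n\deg\varphi+O(1)$. The following are equivalent: $\hat\varphi$ has no pole; the powers of $\varphi$ have bounded order; $\varphi$ is a multiplier of a space commensurable with $H$.*

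### 2.4. Decomposition of the singular space

Let $Q_\varphi$ be the set of singular vectors that lie in some finite-dimensional visible subspace. Sums of visible subspaces are visible. Hence $Q_\varphi$ is a subspace, it contains $A_\varphi$, and it lies in a single finite-dimensional visible subspace $V$. For any space $G$ commensurable with $H$ put
$$G_n=G+\varphi G+\dots+\varphi^nG,\qquad F(G)=\{f\in G:\varphi^nf\in G_{n-1}\text{ for some }n\ge1\}.$$

**Definition 2.7.** Let $P^-_\varphi=Q_\varphi\ominus A_\varphi$. Let $P^+_\varphi$ be the orthogonal projection of $F(H\ominus V)$ on $S_\varphi$, and let $P^\infty_\varphi=S_\varphi\ominus(Q_\varphi+P^+_\varphi)$.

**Theorem 2.8.** *These spaces do not depend on $V$, and*
$$S_\varphi=A_\varphi\oplus P^-_\varphi\oplus P^+_\varphi\oplus P^\infty_\varphi,\qquad P_\varphi=P^-_\varphi\oplus P^+_\varphi\oplus P^\infty_\varphi .$$

*(i) The least order of $\varphi$ on a cofinite subspace of $H$ is $\dim P^+_\varphi+\dim P^\infty_\varphi$.*

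*(ii) The least order of $\varphi$ on a commensurable space is $\dim P^\infty_\varphi$, and this is the number of poles of $\hat\varphi$.*

*(iii) Every quadruple of nonnegative integers occurs as the dimensions of the four summands.*

Thus shrinking the space removes $A_\varphi\oplus P^-_\varphi$, a subsequent enlargement removes $P^+_\varphi$, and what remains is accounted for by poles. Proposition 6.1 identifies $P^\infty_\varphi$ with evaluation over the poles.

### 2.5. The surfaces that occur

Let $\mathcal M^\infty(\Sigma)$ denote the meromorphic functions on $\Sigma$ that are bounded off a compact set.

**Theorem 2.9.** *For a connected Riemann surface $\Sigma$ and an integer $m\ge1$, the following are equivalent.*

*(a) $\Sigma$ is a component of the surface of some Hilbert function space.*

*(b) Some Hilbert function space has $\mathcal R=\Sigma$ and $\mu\equiv m$.*

*(c) $\Sigma$ is not compact, $\mathcal M^\infty(\Sigma)$ separates points, and each point is a simple pole of a member of $\mathcal M^\infty(\Sigma)$.*

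Every plane domain satisfies (c). The descriptions of pseudomultipliers in [2], together with uniqueness, give $\mathcal R=\mathbb D$ for $H^2$ and $\mathcal R=\mathbb C$ for the Fock space.

## 3. Lowering the order

For Hilbert function spaces $G,G'$, the set $\{f\in G:\varphi f\in G'\}$ is the range of a bounded operator, namely the projection of a closed graph. So it is closed if it has finite codimension. In particular $E_\varphi$ is closed, and the intersection of commensurable spaces is cofinite in each.

If $K$ is cofinite in $G$, then $E_\varphi(K)$ has codimension at most $2\dim G/K$ in $E_\varphi(G)$. Therefore
$$|\operatorname{ord}_K\varphi-\operatorname{ord}_G\varphi|\le\dim G/K. \tag{3.1}$$

Fix $\varphi\in\Psi$ and $G$ commensurable with $H$. The symbols $E,S,T,Q,F$ now refer to $\varphi$ acting on $G$.

**Lemma 3.1.** *(a) If $V$ is finite-dimensional and visible, and $K=G\ominus V$, then $E(K)=E\cap K$ and $\operatorname{ord}_K\varphi=\dim S-\dim(V\cap S)$.*

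*(b) If $\sum_{k=0}^nT^{*k}\sigma_k=0$ with $\sigma_k\in S$, then $\sigma_n\in Q$.*

*(c) The least order of $\varphi$ on a cofinite subspace of $G$ is $\dim(S\ominus Q)$.*

*Proof.* (a) For $f\in E\cap K$ and $v\in V$ we have $\langle\varphi f,v\rangle=\langle f,T^*v\rangle=0$. So $E(K)=E\cap K$. Also $K/(E\cap K)\cong(K+E)/E$, and $K+E=G\ominus(V\cap S)$.

(b) Put $v_0=\sigma_n$ and $v_j=T^*v_{j-1}+\sigma_{n-j}$. Then $v_n=0$, so the $v_j$ span a visible subspace.

(c) The stated value is attained, by (a). Let $K$ be any cofinite subspace. The space
$$\{f\in K:\varphi f,\dots,\varphi^nf\in K\}$$
has codimension at most $\dim G/K+n\operatorname{ord}_K\varphi$ in $G$. Its elements satisfy $T^kf=\varphi^kf\in E$ for $k<n$. They are therefore orthogonal to $\sum_{k<n}T^{*k}(S\ominus Q)$, which has dimension $n\dim(S\ominus Q)$ by (b). Let $n\to\infty$. ∎

We write $\mathbb C[\varphi]K$ and $\Psi K$ for the linear spans of the indicated products.

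**Lemma 3.2.** *Suppose $Q=0$ and $K$ is cofinite in $G$. For each $g\in\mathbb C[\varphi]G$ there is a nonzero polynomial $q$ with $q(\varphi)g\in\mathbb C[\varphi]K$.*

*Proof.* The quotient $\mathbb C[\varphi]G/\mathbb C[\varphi]K$ is a finitely generated $\mathbb C[x]$-module, with $x$ acting as $\varphi$. If it is not a torsion module, there is a nonzero homomorphism $\ell:\mathbb C[\varphi]G\to\mathbb C[x]$ vanishing on $K$. On $G$ it has the form
$$\ell(f)=\sum_{j=0}^n\langle f,v_j\rangle x^j,\qquad v_n\ne0.$$
For $f\in E$ we have $\ell(Tf)=x\ell(f)$. Comparing coefficients gives $v_n\in S$ and $T^*v_j-v_{j-1}\in S$, where $v_{-1}=0$. Hence $v_n\in Q$, a contradiction. ∎

**Lemma 3.3.** *(a) There is a finite-dimensional extension $G'$ of $G$ with $\varphi F\subset G'$ and $G'+\varphi G'=G'+\varphi G$. In particular $\operatorname{ord}_{G'}\varphi\le\dim G/F$.*

*(b) If $Q=0$, then $\deg\varphi=\dim G/F$.*

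*Proof.* (a) The set $F$ is a subspace containing $E$. For each $f$ in a basis of $F$ modulo $E$, choose a relation
$$\varphi^nf+\varphi^{n-1}f_1+\dots+f_n=0,\qquad f_j\in G.$$
Put $g_0=f$ and $g_j=\varphi g_{j-1}+f_j$, so that $g_n=0$. Let $G'$ be spanned by $G$ and all the $g_j$. Then every $\varphi g_j$ lies in $G'$, which proves (a).

(b) Let $L$ be minimal and let $K=G\cap L$. Write $G=K+Z$ with $Z$ finite-dimensional. By Lemma 3.2, $q(\varphi)Z\subset L_N$ for some $q\neq0$ and some $N$. Division by $q$ gives $G_n\subset L_{n+N}+Z'$, where $Z'=\sum_{j<\deg q}\varphi^jZ$ does not depend on $n$. Since $\dim L_j/L_{j-1}\le\deg\varphi$, we obtain
$$\dim G_n/G\le n\deg\varphi+O(1).$$
On the other hand, the kernel of the map $G\to G_j/G_{j-1}$ given by $\varphi^j$ lies in $F$. So $\dim G_n/G\ge n\dim G/F$. Thus $\dim G/F\le\deg\varphi$, and (a) gives the reverse inequality. ∎

By Lemmas 3.1(a) and 3.3(a), **a minimal space has $Q=0$ and $F=E$.**

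Call a function *null* if it annihilates a cofinite subspace of $H$. Null functions have degree zero and form an ideal of $\Psi$.

**Lemma 3.4.** *Let $|c|>\|T\|$. Define $\varphi_c=1/(\varphi-c)$ where $\varphi\ne c$, and $\varphi_c=0$ elsewhere. Then $\varphi_c\in\Psi$, the function $(\varphi-c)\varphi_c-1$ is null, and $\deg\varphi_c\le\operatorname{ord}_G\varphi$.*

*Proof.* Let $K$ consist of the elements of $G$ that vanish wherever $\varphi=c$. Since $T-c$ is invertible, $K\supset(T-c)E$ is cofinite. For the same reason, $(T-c)(E\cap K)$ has codimension $\dim K/(E\cap K)\le\operatorname{ord}_G\varphi$ in $K$. This subspace is multiplied into $K$ by $\varphi_c$. Finally, $(\varphi-c)\varphi_c-1$ annihilates $K$. ∎

## 4. The local model of a pseudomultiplier

Fix $\varphi\in\Psi$, a minimal space $G$, and an orthonormal basis $s_1,\dots,s_d$ of $S$. Thus $d=\deg\varphi$; we allow $d=0$. Let $\varepsilon=1/(1+\|T\|)$ and $U=\{|w|<\varepsilon\}$. Let $\mathbb K$ be the field of meromorphic functions on $U$. For $a\in U$, let $\mathbb K_a=\mathbb C((w-a))$ be the field of formal Laurent series.

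In a finite-dimensional $\mathbb K_a$-space, a *lattice* is the $\mathbb C[[w-a]]$-span of a basis. The lattices form a base of neighbourhoods of $0$, and a set is *bounded* if it lies in a lattice. We call a linear map into such a space *bounded on $K$* if it maps $K$ to a bounded set. This property is unaffected by finite-dimensional extensions of $K$.

For $f\in G$ define a holomorphic map $\pi f:U\to\mathbb C^d$ by
$$\pi f(w)=\big(\langle(1-wT)^{-1}f,s_j\rangle\big)_{j=1}^d .$$
Then $\pi s_j$ is the $j$th standard basis vector, and $\pi(\varphi f)=w^{-1}\pi f$ for $f\in E$.

If $w=1/\varphi(\lambda)\in U$, then $f(\lambda)=(P_Sf)(\lambda)+w(Tf)(\lambda)$, where $P_S$ is the projection on $S$. Replacing $f$ by $(1-wT)^{-1}f$ gives
$$f(\lambda)=s(\lambda)\,\pi f(w),\qquad s(\lambda)=(s_1(\lambda),\dots,s_d(\lambda)). \tag{4.1}$$
So far minimality has not been used.

Suppose $\sum_{k=0}^n\varphi^kf_k=0$ with $f_k\in G$ and $n\ge1$. Then $f_n\in F=E$, so we may shorten the relation by writing $\varphi^nf_n=\varphi^{n-1}(\varphi f_n)$. By induction, $\sum w^{-k}\pi f_k=0$. Hence $\pi$ extends to $\mathbb C[\varphi]G$ so that $\pi(\varphi g)=w^{-1}\pi g$. It extends further to a map from
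$$\mathcal N=\{g:\Omega\to\mathbb C\ :\ q(\varphi)g\in\mathbb C[\varphi]G\text{ for some polynomial }q\neq0\}$$
into $\mathbb K^d$, by the rule $\pi g=\pi(q(\varphi)g)/q(1/w)$.

For $\psi\in\Psi$, Lemma 3.2 with $K=E_\psi(G)$ shows that $\psi\mathcal N\subset\mathcal N$. Thus $\mathcal N$ is a module over the whole of $\Psi$.

**Lemma 4.1.** *If $K$ is cofinite in $G$ and $a\in U$, the closure of $\pi(K)$ in $\mathbb K_a^d$ is open. In particular $\pi(K)$ spans $\mathbb K^d$.*

*Proof.* A linear relation among the Taylor coefficients at $a$ of order at most $n$, valid for all $f\in G$, has the form
$$\sum_{k=0}^nT^{*k}(1-\bar aT^*)^{-k-1}\sigma_k=0,\qquad\sigma_k\in S.$$
Apply $(1-\bar aT^*)^{n+1}$. The polynomials $x^k(1-\bar ax)^{n-k}$ are linearly independent and $Q=0$, so Lemma 3.1(b) forces every $\sigma_k$ to vanish. Thus $\pi(G)$ realizes all $n$-jets.

The codimension of the $n$-jets of $\pi(K)$ is nondecreasing in $n$ and at most $\dim G/K$. It is eventually constant, and so the closure of $\pi(K)$ contains $(w-a)^N\mathbb C[[w-a]]^d$ for some $N$. ∎

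**Lemma 4.2.** *Let $W$ be a finite-dimensional $\mathbb K_a$-space. Let $\ell:\mathcal N\to W$ be linear and bounded on $G$, with $\ell(\varphi g)=w^{-1}\ell(g)$. Then $\ell=\Gamma\pi$, where $\Gamma:\mathbb K_a^d\to W$ is the $\mathbb K_a$-linear map with $\Gamma\pi s_j=\ell(s_j)$.*

*Proof.* The difference $\delta=\ell-\Gamma\pi$ vanishes on $S$. For $f\in G$ it therefore satisfies $\delta(f)=w\delta(Tf)$, that is,
$$\delta((1-aT)f)=(w-a)\delta(Tf).$$
Hence $\delta(G)\subset(w-a)\delta(G)$. Boundedness gives $\delta=0$ on $G$, and then on $\mathcal N$. ∎

Apply this with $a=0$ to $g\mapsto\pi(\psi g)$, which is bounded on $E_\psi(G)$ and hence on $G$. We obtain
$$\pi(\psi g)=\rho(\psi)\,\pi g\qquad(\psi\in\Psi,\ g\in\mathcal N), \tag{4.2}$$
where $\rho(\psi)\in M_d(\mathbb K)$ has columns $\pi(\psi s_j)$. By Lemma 4.1, $\rho$ is a unital homomorphism which kills null functions. Also $\rho(\varphi)=w^{-1}I$.

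**Corollary 4.3.** *Suppose $\Psi$ acts $\mathbb K_a$-linearly on $W$, with $\varphi$ acting as $w^{-1}$. Let $K$ be cofinite in $G$, and let $\ell:\Psi K\to W$ be $\Psi$-linear and bounded on $K$. Then $\ell=\Gamma\pi$ for a map $\Gamma:\mathbb K_a^d\to W$ that is linear over both $\mathbb K_a$ and $\Psi$.*

*Proof.* By Lemma 3.2, the rule $\ell(g)=\ell(q(\varphi)g)/q(1/w)$ extends $\ell$ to $\mathcal N$. Lemma 4.2 gives $\Gamma$. For $f\in K$ and $\psi\in\Psi$,
$$\Gamma\rho(\psi)\pi f=\ell(\psi f)=\psi\,\Gamma\pi f,$$
and the vectors $\pi f$ span. ∎

We use two standard facts.

- A finite extension of $\mathbb K$ is the field $\mathcal M(Y')$ of meromorphic functions on a connected proper branched cover $w:Y'\to U$ [7, §8].
- For such a cover, $\mathcal M(Y')\otimes_{\mathbb K}\mathbb K_a=\prod_{w(y)=a}\mathbb L_y$. Here $\mathbb L_y$ is the field of formal Laurent series at $y$, and its degree over $\mathbb K_a$ is the ramification index $e_y$ [12, Chapter II, §3].

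Let $\mathfrak A$ be the $\mathbb K$-span of $\rho(\Psi)$. It is a finite-dimensional commutative $\mathbb K$-algebra, so its quotient by its radical is a product of fields $\mathcal M(Y_i)$. Let $Y_\varphi$ be the disjoint union of the $Y_i$. Let $\hat\psi\in\mathcal M(Y_\varphi)$ be the image of $\rho(\psi)$, so that $\hat\varphi=1/w$. For $y\in Y_i$, let $\mu_\varphi(y)\ge1$ be the number of times that $\mathcal M(Y_i)$ occurs in a composition series of the $\mathfrak A$-module $\mathbb K^d$.

Extension of scalars gives a primary decomposition
$$\mathbb K_a^d=\bigoplus_{w(y)=a}W_y .$$
Here $W_y$ is $\Psi$-invariant and has $\mu_\varphi(y)$ composition factors. Each factor is a copy of $\mathbb L_y$, on which $\psi$ acts as multiplication by $\hat\psi$. In particular
$$\dim W_y=\mu_\varphi(y)e_y,\qquad\sum_{w(y)=a}\mu_\varphi(y)e_y=d. \tag{4.3}$$
Where $\rho(\psi)$ is holomorphic, its eigenvalues at $a$ are the numbers $\hat\psi(y)$ with $w(y)=a$. Write $\nu_y(\psi)$ for the order of vanishing of $\hat\psi$ at $y$.

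**Lemma 4.4.** *(a) At finitely many points of $Y_\varphi$, Laurent expansions may be prescribed to any finite order and attained by some $\hat\psi$.*

*(b) If $\nu_y(\theta)>0$, then $W_y$ has a lattice $\mathcal L$ with $\rho(\theta)\mathcal L\subset\mathcal L$ and $\rho(\theta)^k\mathcal L\subset(w-a)\mathcal L$ for some $k$.*

*(c) For $0\ne\xi\in W_y$, we have $\rho(\theta)^n\xi\to0$ if and only if $\nu_y(\theta)>0$.*

*Proof.* (a) By Lemma 3.4, the image of $\Psi$ contains $1/w$ and $(1/w-c)^{-1}$ for $|c|>1/\varepsilon$. It therefore contains every rational function of $w$ whose poles on the sphere all lie in $U$. Such functions attain arbitrary finite Laurent data at finitely many points of $U$.

Choose $\hat\psi_1,\dots,\hat\psi_k$ spanning $\mathcal M(Y_\varphi)$ over $\mathbb K$. Over each relevant point $a$, write the prescribed data as a $\mathbb K_a$-combination of the $\hat\psi_i$. Then approximate the coefficients, simultaneously in $a$, by such rational functions.

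(b) The characteristic polynomial of $\rho(\theta)$ on $W_y$ is a power of that of $\hat\theta$ on $\mathbb L_y$. Its non-leading coefficients therefore lie in $(w-a)\mathbb C[[w-a]]$. Put $k=\dim W_y$ and $\mathcal L=\sum_{j<k}\rho(\theta)^j\mathcal L_0$ for any lattice $\mathcal L_0$, and use the Cayley–Hamilton theorem.

(c) Sufficiency follows from (b). For necessity, pass to a composition factor in which $\xi$ has nonzero image. ∎

## 5. The Riemann surface

We glue the surfaces $Y_\varphi$ by comparing orders of vanishing. A *place* is a map $\nu:\Psi\to\mathbb Z\cup\{\infty\}$ which takes the values $1$ and $-1$ and has the form $\operatorname{ord}_t\circ\chi$ for a unital algebra homomorphism $\chi:\Psi\to\mathbb C((t))$. By Lemma 4.4(a), the maps $\nu_y$ for $y\in Y_\varphi$ are distinct places.

**Lemma 5.1.** *(a) If $\nu(u)=1$, then $\nu$ determines the expansion of each $\chi(\psi)$ in powers of $\chi(u)$.*

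*(b) If $\nu,\nu'$ are places and $\nu(\psi)>0$ always implies $\nu'(\psi)>0$, then $\nu=\nu'$.*

*Proof.* (a) After multiplying by a power of $u$, we may assume $\nu(\psi)\ge0$. The coefficients $a_0,\dots,a_n$ are then the unique scalars with $\nu(\psi-\sum a_ku^k)>n$.

(b) If $\nu(\psi)=0$, then $\nu(\psi-c)>0$ for some $c\ne0$, and so $\nu'(\psi)=0$. Choose $u,v$ with $\nu(u)=1$ and $\nu(v)=-1$. Then $\nu'(uv)=0$, so $\nu'(u)=-\nu'(v)=b$ for a positive integer $b$. Multiplying by powers of $u$ or $v$ gives $\nu'(\psi)=b\nu(\psi)$ for every $\psi$, including when $\nu(\psi)=\infty$. Since $\nu'$ takes the value $1$, we have $b=1$. ∎

Make the choices of Section 4 for every $\varphi\in\Psi$. Define $\mathcal R$ to be the set of all the places $\nu_y$ that arise, and regard each $Y_\varphi$ as a subset of $\mathcal R$.

Suppose $y\in Y_\varphi$ and $y'\in Y_{\varphi'}$ give the same place, and choose $u$ with $\nu_y(u)=1$. Then $\hat u$ is a local coordinate at both points. By Lemma 5.1(a) and the identity theorem, each $\hat\psi$ is the same function of $\hat u$ on the two coordinate discs. Corresponding points of these discs therefore give the same place.

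It follows that the $Y_\varphi$ form a holomorphic atlas, and that each $\hat\psi$ is a well-defined meromorphic function on $\mathcal R$. These functions separate points by Lemma 5.1(b), so $\mathcal R$ is Hausdorff. With Lemma 4.4(a), this proves Theorem 2.5(i).

The key step is to show that a pole found in the model of one function also appears in the model of another.

**Lemma 5.2.** *If $y\in Y_\varphi$ is a pole of $\hat\psi$, then $y\in Y_\psi$ and $\mu_\psi(y)\ge\mu_\varphi(y)$.*

*Proof.* Let $n=-\nu_y(\psi)$, and let $B=\rho(\psi)^{-1}$ on $W_y$. On each composition factor, $B$ is multiplication by an element of order $n$. So $\det B$ has order $\mu_\varphi(y)n$.

The proof of Lemma 4.4(b) applies to $B$ and gives a lattice $\mathcal L$ with $B\mathcal L\subset\mathcal L$ and $B^k\mathcal L\subset(w-a)\mathcal L$. The lattices $B^j\mathcal L$, $j\in\mathbb Z$, form a neighbourhood base and exhaust $W_y$. Moreover $\dim_{\mathbb C}\mathcal L/B\mathcal L=\mu_\varphi(y)n$.

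Use primes for the model of $\psi$, and let its variable $w'$ act on $W_y$ as $B$. This makes $W_y$ a $\mathbb C((w'))$-space of dimension $\mu_\varphi(y)n$, with the same topology and bounded sets as before. The operators $\rho(\theta)$ are continuous and commute with $B$, so they are $\mathbb C((w'))$-linear.

Put $K=G\cap G'$, and let $\pi_y$ be $\pi$ followed by the projection on $W_y$. Corollary 4.3, applied to the model of $\psi$, gives $\pi_y=\Gamma\pi'$ on $\Psi K$. Here
$$\Gamma:\bigoplus_{w'(z)=0}W'_z\longrightarrow W_y$$
is linear over $\mathbb C((w'))$ and over $\Psi$. Its range is closed and contains $\pi_y(K)$, so it is open by Lemma 4.1. Hence $\Gamma$ is surjective.

If $\Gamma W'_z\ne0$, Lemma 4.4(c) shows that $\nu_z(\theta)>0$ implies $\nu_y(\theta)>0$. By Lemma 5.1(b), $z=y$. Thus $y\in Y_\psi$ and $W'_y$ maps onto $W_y$. The ramification index of $w'=1/\hat\psi$ at $y$ is $n$, so (4.3) gives $\mu_\psi(y)n\ge\mu_\varphi(y)n$. ∎

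*Proof of Theorem 2.5.* Part (i) is proved above.

(ii) By Lemma 5.2, applied in both directions, $\mu_\psi(p)$ is the same for all $\psi$ with a pole at $p$. Call this number $\mu(p)$. Every pole of $\hat\varphi$ lies in $Y_\varphi$, so (ii) is (4.3) with $a=0$.

(iii) Let $|c|>1/\varepsilon$. A point $y\in Y_\varphi$ over $1/c$ is a pole of $\hat\varphi_c$ of order $e_y$. Lemma 5.2, part (ii) and Lemma 3.4 give
$$d=\sum_{w(y)=1/c}\mu_\varphi(y)e_y\le\sum_{w(y)=1/c}\mu(y)e_y\le\deg\varphi_c\le d .$$
Equality holds throughout. Hence $\mu=\mu_\varphi$ on $Y_\varphi$, so $\mu$ is locally constant. Also $\hat\varphi_c$ has no other poles, so
$$Y_\varphi=\{p\in\mathcal R:|\hat\varphi(p)|>1/\varepsilon\}.$$
Since $w:Y_\varphi\to U$ is proper, (iii) follows.

(iv) Put $K=H\cap E_\psi(G)$ and $Z=H\ominus K$. Choose $f_1,\dots,f_d\in K$ such that the $\pi f_j$ form a basis of $\mathbb K^d$. If $|\varphi(\lambda)|$ is large enough and $a=1/\varphi(\lambda)$, then $\rho(\psi)$ is holomorphic at $a$ and the vectors $\pi f_j(a)$ are independent. By (4.1) and (4.2),
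$$s(\lambda)\rho(\psi)(a)=\psi(\lambda)s(\lambda).$$
If $k_\lambda\notin Z$, then $s(\lambda)\ne0$ by (4.1). So $\psi(\lambda)$ is an eigenvalue of $\rho(\psi)(a)$, and equals $\hat\psi(p)$ for some $p$ over $a$.

*Uniqueness.* Let $\mathcal R'$, $\mu'$ and a second homomorphism satisfy (i) and (ii). A null function $\theta$ is represented by $0$ on $\mathcal R'$. Otherwise (i) would give a $\varphi$ such that the null function $\theta\varphi$ has a pole, contrary to (ii). Hence $\varphi_c$ is represented by the reciprocal of the image of $\varphi-c$, and the points of $\mathcal R'$ define distinct places.

Regard $\mathcal R$ and $\mathcal R'$ as sets of places, and extend $\mu,\mu'$ by zero. Fix $p\in\mathcal R\cup\mathcal R'$, and choose $\varphi$ with $\nu_p(\varphi)=-1$. Let $p_1,\dots,p_k$ be its other poles in $\mathcal R\cup\mathcal R'$. Choose $\theta_0$ with $\nu_p(\theta_0)=1$. By Lemma 5.1(b), choose $\theta_i$ with $\nu_p(\theta_i)>0\ge\nu_{p_i}(\theta_i)$ for $1\le i\le k$.

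For a suitable large $c$, the functions $\theta_i(\theta_i)_c$ have these same properties and are finite at every $p_j$. A generic linear combination $\psi$ of them has $\nu_p(\psi)=1$ and $\nu_{p_j}(\psi)=0$ for all $j$. Add a constant to $\varphi$ so that it vanishes at no pole of $\psi$. Then (ii), on either surface, gives
$$\mu(p)=\deg\varphi+\deg\psi-\deg(\varphi\psi)=\mu'(p).$$
Thus the two sets of places and their multiplicities coincide. The identification is biholomorphic by Lemma 5.1(a). ∎

*Proof of Corollary 2.6.* By Theorem 2.5(ii), $\operatorname{ord}_H\varphi^n\ge\deg\varphi^n=n\deg\varphi$. If $G$ is minimal for $\varphi$, then $\operatorname{ord}_G\varphi^n\le n\deg\varphi$. Now apply (3.1). Each of the three listed conditions says that $\deg\varphi=0$. ∎

## 6. The singular space

*Proof of Theorem 2.8.* Let $V\supset Q_\varphi$ be finite-dimensional and visible, and put $K=H\ominus V$. Then $V\cap S_\varphi=Q_\varphi$. By Lemma 3.1, $\operatorname{ord}_K\varphi=\dim(S_\varphi\ominus Q_\varphi)$, and no cofinite subspace gives a smaller order. Hence $Q(K)=0$, and Lemma 3.3(b) gives $\deg\varphi=\dim K/F(K)$.

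Since $K\perp Q_\varphi$, we have $P^+_\varphi\perp Q_\varphi$. The projection of $F(K)$ on $S_\varphi$ has kernel $E_\varphi\cap K=E(K)$. Therefore
$$\dim P^+_\varphi=\dim(S_\varphi\ominus Q_\varphi)-\deg\varphi,\qquad\dim P^\infty_\varphi=\deg\varphi .$$
Enlarging $V$ can only decrease $P^+_\varphi$, and it does not change its dimension. Any two choices of $V$ lie in a third, so $P^+_\varphi$ is independent of $V$. The decompositions now follow from (2.1), and we have proved (i) and, by Theorem 2.5, (ii).

For (iii), the indicator function of $\{0\}$ on $H^2$ has order one and $S_\varphi=A_\varphi$. Examples 2.2, 2.3 and 2.1 have $S_\varphi=P^-_\varphi$, $P^+_\varphi$ and $P^\infty_\varphi$ respectively; for the last, use $\operatorname{ord}z^{-n}=n$.

Now take direct sums over disjoint unions of the underlying sets. The spaces $S_\varphi$ and $A_\varphi$ split. So does $Q_\varphi$, because the projections of a finite-dimensional visible subspace on the summands are visible. The degree is additive by Corollary 2.6. Hence all four dimensions add. ∎

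**Proposition 6.1.** *With $K$ as above, there is a minimal space $G\supset K$ with the following property. The functionals on $K$ represented by vectors in $P^\infty_\varphi$ are exactly the linear combinations of the coordinates of $\pi f(0)$.*

*Proof.* Take the extension $G$ of $K$ given by Lemma 3.3(a). It is minimal. The space $K\cap E(G)$ contains $F(K)$, and it has codimension $\deg\varphi$ in $K$ because $G+\varphi G=G+\varphi K$. So it equals $F(K)$. Thus the coordinates of $\pi f(0)$ span the annihilator of $F(K)$.

The vectors in $P^\infty_\varphi$ also annihilate $F(K)$, and no nonzero one lies in $V$. Compare dimensions. ∎

**Example 6.2.** *The codimension hypothesis cannot be imposed merely on the closure of $E_\varphi$.* Let $\Omega=\{1,2,\dots\}$, let $H$ be the orthogonal sum $\mathbb C1\oplus\ell^2$, and let $\varphi(n)=n$. Use the definitions of Section 2.1, with ambiguous vectors being those seen with every value.

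Here $E_\varphi=n^{-1}H$ is dense in $\ell^2$, so $S_\varphi=\mathbb C1$. The space $(\varphi-c)E_\varphi=(1-c/n)H$ equals $H$ if $c\notin\Omega$, and equals $k_c^\perp$ if $c\in\Omega$. So $A_\varphi=0$, and the only vectors seen are the multiples of $k_n=1+\delta_n$. Such vectors have no nonzero limit as $n\to\infty$. Hence $P_\varphi=0$, and even (2.1) fails.

## 7. The surfaces that occur

*Proof of Theorem 2.9.* Clearly (b) implies (a).

**(a) implies (c).** By Theorem 2.5, it suffices to show that a component $\Sigma$ of $\mathcal R$ cannot be compact. Suppose it is. Cover $\Sigma$ by finitely many nonempty open sets $O_j$, each relatively compact in a component $Y_j$ of some $Y_{\varphi_j}$. Let $K$ be the intersection of the corresponding minimal spaces.

In the model of $\varphi_j$, let $\mathfrak m$ be the kernel of $\mathfrak A\to\mathcal M(Y_j)$. Then $\mathbb K^d/\mathfrak m\mathbb K^d\cong\mathcal M(Y_j)^{r_j}$ with $r_j\ge1$, and $\pi$ induces a $\Psi$-linear map
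$$\ell_j:\Psi K\to\mathcal M(Y_j)^{r_j}.$$
It is $\pi$ followed by a fixed meromorphic matrix. So the poles in $O_j$ of $\ell_jf$, for $f\in K$, are bounded by a fixed finite divisor. By Lemma 4.1, $\ell_j(K)$ spans $\mathcal M(Y_j)^{r_j}$ and is infinite-dimensional over $\mathbb C$.

Let $p\in Y_j\cap Y_k$. Apply Corollary 4.3, for $\varphi_j$, to $\ell_k$ regarded as a map into $\mathbb L_p^{r_k}$. The resulting $\Gamma$ is linear over $\mathfrak A\otimes\mathbb K_a$, which acts on the target through $\mathbb L_p$. So $\Gamma$ factors through $\mathbb K^d\otimes_{\mathfrak A}\mathbb L_p=\mathbb L_p^{r_j}$. Thus $\ell_k=M\ell_j$ on $K$ for a matrix $M$ over $\mathbb L_p$. By symmetry, $M$ is invertible.

Choose $f_1,\dots,f_r\in K$ whose images under $\ell_1$ form a basis. Since $\Sigma$ is connected, their images under every $\ell_j$ form a basis. The coordinates of $\ell_jf$ in these bases agree on overlaps. They define meromorphic functions on $\Sigma$, with poles bounded by a divisor independent of $f\in K$. On a compact surface such functions form a finite-dimensional space. So $\ell_1(K)$ is finite-dimensional, a contradiction.

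**(c) implies (b).** We first treat $m=1$. Choose a locally finite family of relatively compact coordinate discs $\Delta_k\cong\mathbb D$ whose half-discs cover $\Sigma$. Take a finite $1/k$-net in the $k$th half-disc, and let $\Lambda$ be the union of these nets. It is closed and discrete.

By the Weierstrass theorem for open surfaces [7, §26], for each $z\in\Lambda$ there is a holomorphic $f_z$ equal to $1$ at $z$ and to $0$ on $\Lambda\setminus\{z\}$. Choose a positive continuous area form that decays fast enough for every $f_z$, and every member of a countable dense set of holomorphic functions, to be square integrable. Let $H$ be the corresponding Bergman space. It realizes arbitrary finite jets at finitely many points.

Suppose $\varphi$ agrees off a finite set with some $g\in\mathcal M^\infty(\Sigma)$ having $N$ poles, counted with order. Membership in $E_{\varphi^n}$ requires vanishing to $n$ times the order of each pole. It is ensured by one further order of vanishing at the poles, together with vanishing on the exceptional set. Hence $\varphi\in\Psi$ and $\operatorname{ord}\varphi^n=nN+O(1)$. By Corollary 2.6, $\deg\varphi=N$.

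Conversely, let $\varphi\in\Psi$. Choose $0\neq f\in E_\varphi$ and put $g=(\varphi f)/f$, a meromorphic function. For $h\in E_\varphi$ we have $(\varphi h)f=(\varphi f)h$. So $g$ is holomorphic and equal to $\varphi$ off the common zero set of $E_\varphi$, which is finite. For large $|c|$, the cofinite space $(\varphi-c)E_\varphi$ vanishes on $\{\varphi=c\}$, so this set is finite too. Thus $g$ omits three values off a compact set.

Suppose $g\notin\mathcal M^\infty(\Sigma)$. Then $g\to\infty$ along a sequence leaving every compact set. By Montel's theorem, the restrictions $g|\Delta_k$ for large $k$ are spherically equicontinuous on the half-disc. So there are distinct $z_n\in\Lambda$ with $w_n=1/\varphi(z_n)\to0$.

Define $\pi$ using $G=H$; formula (4.1) is still valid. Choose $r$ such that $\pi f_{z_1},\dots,\pi f_{z_r}$ span all the $\pi f_{z_n}$ over $\mathbb K$, and let $k$ be the dimension of this span. Some $k\times k$ minor of these $r$ columns is not identically zero, and so is nonzero at $w_n$ for all large $n$. All larger minors formed from the $\pi f_{z_n}$ vanish identically. Hence, for large $n$, the vector $\pi f_{z_n}(w_n)$ is a linear combination of $\pi f_{z_1}(w_n),\dots,\pi f_{z_r}(w_n)$. By (4.1), $f_{z_n}(z_n)=1$ is then a linear combination of the numbers $f_{z_i}(z_n)=0$, $i\le r$. This is a contradiction.

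We have shown that $\varphi\mapsto g$ is a homomorphism of $\Psi$ onto $\mathcal M^\infty(\Sigma)$ satisfying (i) and (ii) of Theorem 2.5 with $\mu=1$. By uniqueness, $\mathcal R=\Sigma$.

For general $m$, regard the direct sum of $m$ copies of $H$ as a function space on $\Sigma\times\{0,\dots,m\}$. The element $(f_1,\dots,f_m)$ equals $f_j$ on sheet $j\ge1$ and $f_1+\dots+f_m$ on sheet $0$. Test a pseudomultiplier on elements with a single nonzero entry. This shows that its restrictions to all the sheets agree, off a finite set, with one $g\in\mathcal M^\infty(\Sigma)$. Conversely, every such function is a pseudomultiplier, and its $n$th power has order $mnN+O(1)$. Uniqueness gives $\mathcal R=\Sigma$ and $\mu\equiv m$. ∎
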